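\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\inp}[2]{\langle#1,#2\rangle}

\begin{document}

\title{A sharp volume bound and generic compactness for the spinorial Yamabe-type problems in low dimensions}
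\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,g)$ be a closed spin manifold of dimension $m=3$ or $4$ with invertible Dirac operator. We prove that $\lm_1^+(\tilde g)^m\Vol(M,\tilde g)$ is bounded on the set of all conformal metrics whose scalar curvature satisfies the reverse Friedrich inequality
\[
R_{\tilde g}\leq\frac{4(m-1)}{m}\lm_1^+(\tilde g)^2 .
\]
The constant cannot be increased. This estimate contains the classical volume bound for Yamabe metrics on such manifolds. It gives an a priori energy bound for the solutions of the spinorial Yamabe equation $D_g\psi=|\psi|^{\frac2{m-1}}\psi$ that are first eigenspinors of their own metric. It also bounds the boundary volume of a compact Ricci-flat spin four-manifold in terms of the conformal class and the positive mean curvature of the boundary.

We then show that, for a generic smooth metric on any closed spin three-manifold, these solutions form a compact set. No hypothesis on the energy or on the number of bubbles is made.
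\end{abstract}

\tableofcontents

\section{Introduction}

On a closed Riemannian manifold $(M,g)$ of dimension $m\geq3$, the conformal metrics of scalar curvature $1$ correspond to the solutions of
\begin{equation}\label{Y}
-\frac{4(m-1)}{m-2}\Delta_gv+R_gv=v^{\frac{m+2}{m-2}},\qquad v>0 .
\end{equation}
Following a program of Schoen \cite{Schoen}, one proves compactness for \eqref{Y} in two steps. First the energy of all solutions is bounded, and then concentration is excluded. In low dimensions this was done in \cite{LiZhu,LiZhang,Druet}. Away from the round sphere, compactness holds up to dimension $24$ and can fail beyond, see \cite{KMS,Brendle,BM}.

Now let $M$ be connected and spin, with a fixed spin structure, and let $D_g$ be the Dirac operator. For a smooth function $f>0$, the spinorial Yamabe-type problem is
\begin{equation}\label{SY}
D_g\psi=f(x)|\psi|^{\frac2{m-1}}\psi .
\end{equation}
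We call $\int_M|\psi|^{2m/(m-1)}$ the energy of a solution. Denote by $\lm_1^+$ the first positive Dirac eigenvalue. For $f\equiv1$, Eq.~\eqref{SY} is the equation of the minimizers for the B\"ar-Hijazi-Lott invariant $\inf_{\tilde g\in[g]}\lm_1^+(\tilde g)\Vol(M,\tilde g)^{1/m}$. For general $f$ it arises on hypersurfaces of prescribed mean curvature, see \cite{Ammann}.

Isobe, Sire and Xu \cite{ISX} asked whether the solutions of \eqref{SY} form a compact set. They constructed blow-up for non-smooth data, and they expected compactness in low dimensions when $f\equiv1$. Wei and Xu \cite{WX} recently obtained single-bubble blow-up for smooth metrics on $S^m$, $m\geq20$. They also gave sequences of unbounded energy on tori and other products. The simplest of these are the plane waves on a flat torus, which exist in every dimension and for every spin structure.

Thus an a priori estimate for \eqref{SY} needs a substitute for the condition $v>0$ in \eqref{Y}. That condition says precisely that $v$ is the first eigenfunction of the conformal Laplacian with weight $|v|^{4/(m-2)}$. In this form it makes sense for spinors.

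\begin{Def}
A nontrivial $C^1$ solution $\psi$ of \eqref{SY} is \emph{principal} if the linear problem $D_g\varphi=\mu f|\psi|^{\frac2{m-1}}\varphi$ has no eigenvalue $\mu\in(0,1)$.
\end{Def}

Every minimizer for the B\"ar-Hijazi-Lott invariant gives a principal solution. The two steps of Schoen's program now become the following questions.

\begin{Ques}\label{Q1}
Is the energy of the principal solutions bounded a priori?
\end{Ques}

\begin{Ques}\label{Q2}
Do the principal solutions form a compact set?
\end{Ques}

Bubbling at bounded energy was described by Isobe \cite{Isobe}. Blow-up and compactness on the round sphere with a potential $f$ are studied in \cite{Xu,LT}. We know of no earlier answer to either question on a general manifold. The scalar proofs rest on the Harnack inequality, and this fails for spinors, which may vanish.

Our first result answers Question \ref{Q1} in dimensions $3$ and $4$. In fact the equation is hardly needed: one inequality on the scalar curvature is enough.

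\begin{Thm}\label{main1}
Let $m=3$ and $f>0$ be smooth, or let $m=4$ and $f>0$ be constant. Suppose that $D_g$ is invertible. Then there is a constant $C=C(M,g,f)$ with the following properties:
\begin{itemize}
\item[$(1)$] $\Vol(M,\tilde g)\leq C$ for every metric $\tilde g\in[g]$ such that
\[
R_{\tilde g}\leq\frac{4(m-1)}mf^2\quad\text{and}\quad\lm_1^+(f^2\tilde g)\geq1;
\]
\item[$(2)$] $\int_M|\psi|^{\frac{2m}{m-1}}\leq C$ for every principal solution of \eqref{SY}.
\end{itemize}
\end{Thm}

\begin{Rem}
For constant $f$, assertion $(1)$ says that, within a conformal class,
\begin{equation}\label{reverse}
\max_MR_{\tilde g}\leq\frac{4(m-1)}m\lm_1^+(\tilde g)^2\quad\Longrightarrow\quad\lm_1^+(\tilde g)^m\Vol(M,\tilde g)\leq C .
\end{equation}
Friedrich's inequality \cite{Friedrich} states that the hypothesis always holds with $\min R_{\tilde g}$ in place of $\max R_{\tilde g}$.
\begin{itemize}
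\item[(1)] Metrics of constant positive scalar curvature satisfy the hypothesis. So, on spin manifolds, \eqref{reverse} contains the energy bound for \eqref{Y} in dimensions $3$ and $4$.
\item[(2)] The constant $\frac{4(m-1)}m$ cannot be increased in any conformal class of positive Yamabe invariant. Indeed, by Kobayashi \cite{Kobayashi}, such a class contains metrics of arbitrarily large volume whose scalar curvature is uniformly as close to $1$ as we wish.
\item[(3)] By the Lichnerowicz formula, the hypothesis holds whenever there are eigenspinors $\psi_j$ for $\lm_1^+$ with $\sum_j|\psi_j|^2\equiv1$. This is the criticality condition for $\lm_1^+\Vol^{1/m}$ in a conformal class, cf.~\cite{KMP}. Hence the corresponding critical values are bounded.
\item[(4)] For $m\geq25$, \eqref{reverse} is false, by the examples of Gong and Li \cite{GL}. We do not know what happens for $5\leq m\leq24$.
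\end{itemize}
\end{Rem}

The conformal class and the mean curvature are elliptic boundary data for the Einstein equation \cite{Anderson08}. These data leave the conformal factor undetermined, so a basic problem is to control the boundary volume. For surfaces in $\R^3$ this problem is treated in \cite{Anderson12}. Theorem \ref{main1} gives the following.

\begin{Cor}\label{fillin}
Let $(M,g)$ be closed and connected. Let $H>0$ be a smooth function if $m=3$, and a constant if $m=4$. There is $C=C(M,g,H)$ such that, whenever $M$ is the boundary of a compact Ricci-flat spin manifold with induced metric $\tilde g\in[g]$ and mean curvature $H$, we have $\Vol(M,\tilde g)\leq C$.
\end{Cor}

The constant does not depend on the topology, curvature or injectivity radius of the filling. Our second main result concerns Question \ref{Q2}.

\begin{Thm}\label{main2}
Let $m=3$ and $f\equiv1$. For every $g$ in a residual subset of the space of smooth metrics on $M$, the set of principal solutions of \eqref{SY} is compact in the $C^2$-topology.
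\end{Thm}

\begin{Rem}
Compactness holds under two explicit conditions, (H-1) and (H-2) in Section \ref{sec:compact}. The second one involves the mass endomorphism of Ammann, Humbert and Morel \cite{AHM} and replaces the positive mass theorem. We do not address the existence of solutions, nor the compactness of non-principal ones.
\end{Rem}

The proofs run as follows. In Section \ref{sec:prelim} we reduce everything to a class of non-negative subsolutions of the Yamabe equation with a spectral gap for the Dirac operator. In Section \ref{sec:abstract} we test this gap with localized twistor spinors and prove a Liouville theorem. Global twistor spinors were used as trial spinors by Qiu, Shi and Wu \cite{QSW} to compare eigenvalues in the round conformal class. The new point here is that the localized test also controls the conformal factor far from the support of the trial spinor, and this takes the place of the Harnack inequality. In Section \ref{sec:apriori} we show that concentration points stay apart. The overall scheme there is that of \cite{Schoen,LiZhu,Druet}. Section \ref{sec:compact} contains the proof of Theorem \ref{main2}, and two technical lemmas are proved in the Appendix.

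\section{Preliminaries}\label{sec:prelim}

Throughout, $m$ and $f$ are as in Theorem \ref{main1}, and $D=D_g$ is invertible. We put
\[
s=\frac{m-2}2,\qquad\theta=\frac{m-1}2,\qquad L=-\Delta_g+\frac{m-2}{4(m-1)}R_g .
\]
Our convention is $X\cdot X=-|X|^2$. The twistor operator $\cp_X\tau=\nabla_X\tau+\frac1mX\cdot D\tau$ satisfies $|\cp\tau|^2=|\nabla\tau|^2-\frac1m|D\tau|^2$. When we work with a sequence, the constants $c,C>0$ may depend on the sequence but not on its index, and we pass to subsequences freely.

\subsection{Reduction to a class of subsolutions}

To a function $u\geq0$ we associate
\[
V=fu,\qquad w=\frac m{m-2}u^s,\qquad h=u^{s+1},\qquad\rho=u^{s+2}.
\]
These functions satisfy
\begin{equation}\label{rel}
\nabla h=u\nabla w,\qquad h\nabla w=\frac m{2(m-1)}\nabla u^{m-1},\qquad s\rho w=\frac m2h^2 .
\end{equation}
For $L^2$-spinors we set
\[
\inp\zeta{\zeta'}=\int V\real(\zeta,\zeta'),\qquad K\zeta=D^{-1}(V\zeta),\qquad b(\zeta,\zeta')=\inp{\zeta-K\zeta}{\zeta'},
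\]
and we write $\|\zeta\|^2=\inp\zeta\zeta$ and $b(\zeta)=b(\zeta,\zeta)$.

\begin{Def}
Let $\ca$ be the set of continuous functions $u\geq0$ on $M$ such that
\begin{itemize}
\item[$(A1)$] $Lw\leq f^2\rho$ in the sense of distributions;
\item[$(A2)$] $b(\zeta)\geq0$ for all $\zeta$.
\end{itemize}
\end{Def}

For $u\in\ca$ we have $w\in H^1$, and $\nu=f^2\rho-Lw$ is a non-negative measure. The operator $K$ is compact and symmetric for $\inp\cdot\cdot$. Hence $(A2)$ says that $D\varphi=\mu V\varphi$ has no eigenvalue in $(0,1)$. We shall prove the following.

\begin{Thm}\label{main3}
$\displaystyle\sup_{u\in\ca}\int_Mu^m<\infty$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{fillin}]
For $\tilde g=u^2g$, the two hypotheses in Theorem \ref{main1}\,(1) are $(A1)$ and $(A2)$, by the conformal covariance of $L$ and $D$.

Let $\psi$ be a principal solution and $u=|\psi|^{2/(m-1)}$. Then $(A2)$ holds by definition. On $\{u>0\}$, the spinor $\psi$ corresponds to a smooth spinor $\varphi$ for $\tilde g=u^2g$ with $|\varphi|=1$ and $D_{\tilde g}\varphi=f\varphi$. The Lichnerowicz formula gives $f^2=|\nabla\varphi|^2+\frac14R_{\tilde g}$, that is,
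\begin{equation}\label{scal}
R_{\tilde g}=\frac{4(m-1)}mf^2-4|\cp\varphi|^2 .
\end{equation}
So $(A1)$ holds on $\{u>0\}$. It extends to $M$ by applying Kato's inequality to $(w-t)_+$ and letting $t\downarrow0$.

In the corollary, let $H$ be the average of the principal curvatures, with the sign that is positive for a Euclidean ball, and put $f=\frac m2H$. The Gauss equation gives $R_{\tilde g}\leq m(m-1)H^2=\frac{4(m-1)}mf^2$. By Hijazi and Montiel \cite{HM}, if a compact spin manifold has non-negative scalar curvature and $H>0$, then all spinors on its boundary satisfy
\[
\frac{m^2}4\int H|\varphi|^2\leq\int H^{-1}|D_{\tilde g}\varphi|^2 .
\]
Thus $D_g$ is invertible and $\lm_1^+(f^2\tilde g)\geq1$. Since $M$ has only finitely many orientations and spin structures, the corollary follows.
\end{proof}

\subsection{Green's functions}

Let $N$ be the fundamental solution of $-\Delta$ on $\R^m$. The Green's function $G_0$ of the Euclidean Dirac operator is Clifford multiplication by $\nabla N$. Let $G$ be the kernel of $D^{-1}$. It satisfies $|G|\leq Cd^{1-m}$ and $|\nabla G|\leq Cd^{-m}$, where $d$ is the distance.

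Fix a small $d_0>0$. Around any point we use normal coordinates and trivialize the spinor bundle by radial parallel transport. The letter $\ga$ denotes a unit spinor which is constant in this trivialization, so that $|\nabla\ga|\leq C|x|$. If $m=4$ we always take $\ga$ to be a half-spinor. Let $\Gamma$ be the Dirichlet Green's function of $L$ on $B_{2d_0}$.

We use Hadamard's parametrix \cite[Section 17.4]{Hormander} for $L$ and for $D^2$, together with $D^{-1}=D(D^2)^{-1}$. It gives, for $|x|,|y|\leq d_0$ and uniformly in the center,
\begin{align}
|G(x,y)-G_0(x-y)|&\leq C(|x|+|y|)^2|x-y|^{1-m},\label{G1}\\
|\nabla_x^j(\Gamma(x,y)-N(x-y))|&\leq C(|x|+|y|)^\theta|x-y|^{2-m-j},\quad j=0,1.\label{G2}
\end{align}
For $m=3$ there are no logarithmic terms, and near the diagonal
\begin{equation}\label{G3}
G(x,y)=d(x,y)^{-3}\mathcal U(x,y)+\ch(x,y)\quad\text{with $\mathcal U$ and $\ch$ smooth.}
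\end{equation}
A smooth function that equals an odd power of $d$ times a smooth function vanishes to infinite order where $d=0$. Hence the Taylor series of $\ch$ along the diagonal is well defined, and it inherits the symmetry $G(y,x)=G(x,y)^*$. The endomorphism $\ch(x,x)$ is the mass endomorphism.

\subsection{Limits of subsolutions}

We shall use the local maximum principle and the weak Harnack inequality \cite[Theorems 8.17 and 8.18]{GT}. Suppose that $g_n$ converges smoothly to the Euclidean metric on an open set. Let $w_n\geq0$ be continuous, with $w_n$ and $L_{g_n}w_n$ locally uniformly bounded above. By Caccioppoli's inequality, a subsequence converges almost everywhere and in $L^p_{loc}$ for all $p<\infty$. If the limit $w$ is continuous, then
\begin{equation}\label{hartogs}
\limsup_{n\to\infty}\max_E(w_n-w)\leq0\quad\text{for every compact set }E .
\end{equation}
To see this, apply the local maximum principle to $(w_n-\max_Bw)_+$ on small balls $B$. No lower bound of this kind is available.

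\section{The test spinors and a Liouville theorem}\label{sec:abstract}

\subsection{Localized twistor spinors}

Let $u\in\ca$. For a Lipschitz spinor $\tau$, put
\[
\chi=h\tau,\qquad\xi=f^{-1}(\nabla w\cdot\tau+u^sD\tau),\qquad\zeta_\tau=\chi+\xi .
\]
By \eqref{rel} we have $D\chi=V\xi$, that is, $K\xi=\chi$. Therefore
\begin{equation}\label{bform}
b(\zeta_\tau,\zeta)=\inp{\xi-K\chi}\zeta,\qquad b(\zeta_\tau)=\|\xi\|^2-\|\chi\|^2+\inp{\xi-K\chi}\chi .
\end{equation}
The next identity is where the constant $\frac{4(m-1)}m$ is used. It is proved in Appendix \ref{app1}.

\begin{Lem}\label{twistor}
We have
\[
\|\xi\|^2-\|\chi\|^2+\int f^{-1}|\tau|^2h\,d\nu=\frac m{m-1}\int f^{-1}u^{m-1}|\cp\tau|^2+\mathcal R ,
\]
where $|\mathcal R|\leq C\int u^{m-1}(|\tau||\nabla\tau|+|\tau|^2)$, and $\mathcal R=0$ if $f$ is constant.
\end{Lem}

By $(A2)$, the form $b$ satisfies the Cauchy-Schwarz inequality. This has two consequences.

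\begin{Lem}
\begin{itemize}
\item[$(1)$] If $\tau$ and $\tau'$ have disjoint supports, then
\begin{equation}\label{two}
\inp{K\chi}{\chi'}^2\leq b(\zeta_\tau)\,b(\zeta_{\tau'}).
\end{equation}
\item[$(2)$] If $V\leq\Lambda/d(\cdot,x_0)$ on a measurable set $E$, then, with $C=C(M,g)$,
\begin{equation}\label{tail}
\int_EV|K\chi-\xi|^2\leq(1+C\Lambda)\,b(\zeta_\tau).
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}
In (1) we have $\inp{K\chi}{\xi'}=\inp\chi{\chi'}=0$, so $b(\zeta_\tau,\zeta_{\tau'})=-\inp{K\chi}{\chi'}$.

For (2), note that $\int d(x,y)^{1-m}d(y,x_0)^{-2}dy\leq Cd(x,x_0)^{-1}$. By Schur's test, $b(\zeta)\leq(1+C\Lambda)\|\zeta\|^2$ for $\zeta$ supported in $E$. Take $\zeta=1_E(\xi-K\chi)$. Then $\|\zeta\|^4=b(\zeta_\tau,\zeta)^2\leq b(\zeta_\tau)b(\zeta)$.
\end{proof}

\subsection{The Liouville theorem}

On $\R^m$ we take $f=1$ and $K\zeta=G_0*(u\zeta)$, and we require $(A2)$ for compactly supported $\zeta$. Put
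\[
U_\lm(x)=\frac{m\lm}{\lm^2+|x|^2},\qquad U=U_1 .
\]
The metric $U_\lm^2g_{\R^m}$ is round of radius $\frac m2$, and it gives equality in $(A1)$.

\begin{Prop}\label{liouville}
Let $u\geq0$ be locally bounded on $\R^m$ and not almost everywhere zero. Suppose that $(A1)$ and $(A2)$ hold and that
\begin{equation}\label{locmorrey}
\sup_{x\in\R^m,\ r\leq1}r^{-s}\int_{B_r(x)}\rho<\infty .
\end{equation}
Then $u=U_\lm(\cdot-x_0)$ for some $\lm>0$ and $x_0\in\R^m$.
\end{Prop}

\begin{proof}
Let $\eta$ be a real cut-off function, and let $\tau=\eta\tau_0$ with $\tau_0=\ga$ or $\tau_0=x\cdot\ga$. In both cases $\cp\tau_0=0$. Clifford multiplication is skew, so
\[
\real(\xi,\chi)=0\quad\text{and}\quad\real\big((x-y)\cdot\tau_0(y),\tau_0(x)\big)=0 .
\]
Hence the last term in \eqref{bform} vanishes. The proof of Lemma \ref{twistor}, with the term in $\nu$ dropped, does not use the continuity of $u$. It gives
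\begin{equation}\label{flat}
b(\zeta_{\eta\tau_0})\leq\int u^{m-1}|\nabla\eta|^2|\tau_0|^2 .
\end{equation}
Put $p=\frac{2(m-1)}{m+2}$. Since $m\leq4$ we have $p\leq1$, and H\"older's inequality gives
\begin{equation}\label{holder}
\int_{B_r}u^{m-1}\leq Cr\Big(r^{-s}\int_{B_r}\rho\Big)^p .
\end{equation}

\emph{Step 1: $\int_{B_r}\rho\leq Cr^s$ for all balls.} Fix $R\geq1$, and let $A$ be the supremum of $r^{-s}\int_{B_r(x)}\rho$ over all $x$ and all $r\leq R$. It is finite by \eqref{locmorrey}. Choose such a ball $B$ with $\int_B\rho\geq\frac12Ar^s$. Cover $B$ by a bounded number of balls of radius $t=r/256$ centered in $B$. One of them, $B_t(x_1)$, has $\rho$-mass at least $cAr^s$. As $16^{-s}\leq\frac14$, the set $B\setminus B_{16t}(x_1)$ has mass at least $\frac14Ar^s$. So a second ball $B_t(x_2)$, with $15t\leq|x_1-x_2|\leq2r$, also has mass at least $cAr^s$.

Let $\eta_i$ be standard cut-offs between $B_t(x_i)$ and $B_{2t}(x_i)$. Put $\ga_1=\ga$ and $\ga_2=\frac{x_1-x_2}{|x_1-x_2|}\cdot\ga$. Then $\real(G_0(y-x)\ga_1,\ga_2)\geq cr^{1-m}$ for $x\in B_{2t}(x_1)$ and $y\in B_{2t}(x_2)$. Now \eqref{two}, \eqref{flat} and \eqref{holder} yield $A^2r^{-1}\leq CA^pr^{-1}$. Thus $A\leq C(m)$, independently of $R$.

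\emph{Step 2: a first order equation.} By Step 1, $P=N*\rho$ is finite and of class $C^1$. The function $w-P$ is subharmonic, and the averages of $w$ over large balls tend to zero. Hence $w\leq P$.

From now on $\eta$ is a standard cut-off between $B_R$ and $B_{2R}$, and $P_\eta=N*(\eta\rho)$. For $\tau=\eta\ga$ we have $K\chi=\nabla P_\eta\cdot\ga$ and $b(\zeta_\tau)\leq C/R$. So $\inp{\xi-K\chi}\zeta\to0$ as $R\to\infty$, for each compactly supported $\zeta$. Since $\nabla P_\eta\to\nabla P$ locally uniformly, we obtain
\[
\nabla h=u\nabla w=u\nabla P .
\]
In particular $h$ is locally Lipschitz, and $u$ is continuous.

If $\Omega$ is a component of $\{u>0\}$, then $u1_\Omega$ again satisfies all our hypotheses. It suffices to prove the proposition for this function, since then $\Omega=\R^m$. So we may assume that $\{u>0\}$ is connected. On this set $P-w$ is then equal to a constant $t\geq0$.

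\emph{Step 3: $t=0$.} Take $\tau_1=\eta\ga$ and $\tau_2=\eta\,x\cdot\ga$. With $Z=\eta\nabla w+u^s\nabla\eta$, we have $\xi_1=Z\cdot\ga$ and $\xi_2=Z\cdot x\cdot\ga-m\eta u^s\ga$. So $\inp{\xi_1}{\xi_2}=\inp{\chi_1}{\chi_2}=0$, and
\[
b(\zeta_{\tau_1},\zeta_{\tau_2})=\int\eta\rho\,x\cdot(Z-\nabla P_\eta)=s\int\eta\rho P_\eta-s\int\eta^2\rho w .
\]
Here we used $uZ=\nabla(\eta h)$, \eqref{rel}, and the identity
\begin{equation}\label{poho}
\int\phi\,\big(x\cdot\nabla(N*\phi)+s\,N*\phi\big)\,dx=0 ,
\end{equation}
which holds by symmetrization for bounded $\phi$ of compact support.

Put $a(R)=R^{-s}\int_{B_{2R}}\rho$. By \eqref{flat} and \eqref{holder}, $|b(\zeta_{\tau_1},\zeta_{\tau_2})|\leq Ca(R)^p$. Step 1 and a dyadic decomposition give $\int\min(1,R^{-2}|x-y|^2)N(x-y)\rho(y)\,dy\leq CR^{-s}$. Therefore
\[
\int\eta^2\rho P-\int\eta\rho P_\eta=\frac12\iint(\eta(x)-\eta(y))^2N(x-y)\rho(x)\rho(y)\leq Ca(R).
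\]
Altogether $t\int_{B_R}\rho\leq C(a(R)+a(R)^p)$. If $t>0$, the boundedness of $a$ implies $\int\rho<\infty$. Then $a(R)\to0$ and $\int\rho=0$, a contradiction.

Thus the non-negative superharmonic function $P-w$ vanishes somewhere, hence everywhere. So $w>0$ and $-\Delta w=\rho$. The conclusion follows from the classification of positive solutions of the Yamabe equation on $\R^m$ by Caffarelli, Gidas and Spruck \cite{CGS}.
\end{proof}

Let $u_n\in\ca$, $x_n\in M$ and $\lm_n\to0$. Suppose that, in normal coordinates at $x_n$, the functions $\lm_nV_n(\lm_n\cdot)$ are locally uniformly bounded. Then a subsequence converges in $L^p_{loc}(\R^m)$. By \eqref{G1} and dominated convergence, the limit satisfies $(A1)$ and $(A2)$ with $f=1$. Proposition \ref{liouville} will be applied to such limits.

\section{The a priori estimate}\label{sec:apriori}

\subsection{Isolated blow-up}

Let $u_n\in\ca$. We call $(x_n,\lm_n,d_n)$ an \emph{isolated blow-up} if $d_n\leq d_0$, $\lm_n/d_n\to0$ and, in normal coordinates at $x_n$,
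\[
(\lm_n+|x|)V_n\leq C\ \text{ on }B_{d_n},\qquad\lm_nV_n(\lm_n\cdot)\to U\ \text{ in }L^1_{loc}(\R^m).
\]
Let $r_n$ be the largest $r\leq d_n$ such that $V_n\leq2U_{\lm_n}$ on $B_r$. By \eqref{hartogs}, $r_n/\lm_n\to\infty$. We often omit the index $n$.

\begin{Lem}\label{cost}
For a Lipschitz function $0\leq\eta\leq1$ supported in $\overline{B_{r_n}}$,
\[
b(\zeta_{\eta\ga})+\int f^{-1}\eta^2h\,d\nu\leq\Big[\Big(\int f^{-1}u^{m-1}|\nabla\eta|^2\Big)^{\frac12}+C\lm^s\Big]^2 .
\]
\end{Lem}

\begin{proof}
Recall that $|\nabla\ga|\leq C|x|$ and that $f$ is constant if $m=4$. So the right-hand side in Lemma \ref{twistor} is at most $\int f^{-1}u^{m-1}(|\nabla\eta|+C|x|^{\theta-1}\eta)^2$. Moreover $\int U_\lm^{m-1}|x|^{2\theta-2}=C\lm^{2s}$.

It remains to bound the last term of \eqref{bform} by $C\lm^{2s}$. For $m=4$ it vanishes, because $\xi$ and $K\chi$ have chirality opposite to that of $\chi$. For $m=3$ we have $|\inp\xi\chi|\leq C\int U_\lm^3|x|\leq C\lm$. Since $\real(G_0\ga,\ga)=0$, \eqref{G1} gives
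\[
|\inp{K\chi}\chi|\leq C\iint U_\lm(x)^{\frac52}U_\lm(y)^{\frac52}\frac{(|x|+|y|)^2}{|x-y|^2}\leq C\lm .\qedhere
\]
\end{proof}

The following proposition is the central step.

\begin{Prop}\label{neck}
For an isolated blow-up we have $r_n\geq c\min(d_n,\lm_n^{1/m})$ for all large $n$.
\end{Prop}

\begin{proof}
Suppose that $r/d_n\to0$ and $r^m/\lm\to0$ along a subsequence. We replace $(f,u)$ by $(f/f(x_n),f(x_n)u)$, so that $f(x_n)=1$. We then replace $(g,u)$ by $(r^{-2}g,ru)$ and use the coordinate $y=x/r$. Both operations preserve $(A1)$ and $(A2)$. Put $\eps=\lm/r$ and $\ell=\eps+|y|$. Then
\[
\eps\to0,\qquad r^{2\theta}=o(\eps),\qquad u\leq C\eps\ell^{-2}\ \text{ on }B_1,
\]
and $|y|u\leq C$ on balls that exhaust $\R^m$. Also $V=2U_\eps$ at some point of $\pa B_1$. For a fixed $\eta$ supported in $\overline{B_1}$, Lemma \ref{cost} becomes
\begin{equation}\label{cost2}
b(\zeta_{\eta\ga})+\int f^{-1}\eta^2h\,d\nu\leq(1+o(1))\int u^{m-1}|\nabla\eta|^2+o(\eps^{m-1}).
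\end{equation}
If $\eta=1$ near $0$, the right-hand side is $O(\eps^{m-1})$.

Let $\mu_0=\int U^{s+2}$, and set
\[
v_0=m|y|^{-2},\qquad w_0=\mu_0N=\frac m{m-2}v_0^s .
\]
We shall show that $\eps^{-s}w\to w_0$, with locally uniform bounds away from $0$. By \eqref{hartogs}, this contradicts the equality $V=2U_\eps$ on $\pa B_1$.

\medskip
\emph{Step 1: the limit.} If $\eta(0)=1$, then $\eps^{-s}K\chi\to\nabla w_0\cdot\ga$ locally uniformly on $\R^m\setminus\{0\}$. Take $\eta$ supported in $B_{1/4}$ and equal to $1$ near $0$. Then \eqref{tail} and \eqref{cost2} show that $u/\eps$ is bounded in $L^1(B_R\setminus B_{1/4})$ for each $R$. On these annuli $-\Delta w\leq Cw$. By the local maximum principle, $u/\eps$ is locally bounded on $\R^m\setminus\{0\}$.

Hence $u/\eps\to v$ almost everywhere, and $\eps^{-s}w\to w_\infty=\frac m{m-2}v^s$ in $L^1_{loc}(\R^m)$. By $(A1)$, $-\Delta w_\infty\leq\mu_0\delta_0$. So
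\[
z=w_\infty-w_0
\]
is subharmonic on $\R^m$. It satisfies $z\geq-w_0$ everywhere and $|z|\leq Cw_0$ on $B_1$.

\medskip
\emph{Step 2: comparison with the potential.} On $B_1$ define
\[
P=\int_{B_1}\Gamma(\cdot,y')f^2\rho(y'),\qquad\Sigma=P-w ,
\]
where $\Gamma$ is now the rescaled Green's function. Then $L\Sigma=\nu$, and $\eps^{-s}\Sigma\to-z$ in $L^1(B_1)$. Since $\rho\leq C\eps^{s+2}\ell^{-m-2}$, \eqref{G2} gives
\begin{equation}\label{P}
\big|\nabla^j\big(P-N*(1_{B_1}\rho)\big)\big|\leq C\eps^s(r\ell)^\theta\ell^{2-m-j},\quad j=0,1 .
\end{equation}
Moreover $c\eps^s\ell^{2-m}\leq P\leq C\eps^s\ell^{2-m}$ and $|\nabla P|\leq C\eps^s\ell^{1-m}$.

Take $\eta=1$ on $B_{1/2}$. By \eqref{G1} and \eqref{P},
\[
f(K\chi-\xi)=\nabla\Sigma\cdot\ga+O\big(\eps^s(r\ell)^\theta\ell^{1-m}+\eps^{s+2}\big)\quad\text{on }B_{1/2}.
\]
The square of the error, integrated against $u$, is $O(r^{2\theta}\eps^{m-2}+\eps^{m+3})=o(\eps^{m-1})$. So \eqref{tail} and \eqref{cost2} yield
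\begin{equation}\label{energy}
\int_{B_{1/2}}u|\nabla\Sigma|^2+\int_{B_{1/2}}h\,d\nu\leq C\eps^{m-1}.
\end{equation}

Let $\phi$ be a cut-off between $B_{1/4}$ and $B_{1/2}$. By \eqref{rel},
\[
\int\phi\rho\,(y\cdot\nabla w+sw)\,dy=-\frac12\int h^2\,y\cdot\nabla\phi\,dy=O(\eps^m).
\]
By \eqref{poho} and \eqref{P}, the same integral with $P$ in place of $w$ is $O((r\eps)^\theta+\eps^m)$. Therefore
\begin{equation}\label{poho2}
\int\phi\rho\,(y\cdot\nabla\Sigma+s\Sigma)\,dy=o(\eps^{m/2}).
\end{equation}
Now $\int_{B_1}u^{m+1}|y|^2\leq C\eps$, so \eqref{energy} gives $|\int\phi\rho\,y\cdot\nabla\Sigma|\leq C\eps^{m/2}$. Since $\frac m2\geq2s$ for $m\leq4$, we conclude that $\int\phi\rho\Sigma\leq C\eps^{2s}$.

On $\pa B_1$ we have $\Sigma\geq-C\eps^s$. So, for a suitable $C$, the function $\Sigma+C\eps^s(2-|y|^2)$ is a non-negative supersolution for $L$ in $B_1$. As $\int_{B_\eps}\rho\geq c\eps^s$, its infimum on $B_\eps$ is $O(\eps^s)$. The weak Harnack inequality gives
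\begin{equation}\label{mean}
\fint_{B_t}|\Sigma|\leq C\eps^s\quad\text{for }\eps\leq t\leq\tfrac12 .
\end{equation}

\medskip
\emph{Step 3: the measure $\nu$.} Estimate \eqref{energy} says nothing directly about the part of $\nu$ where $u$ is small. We claim nevertheless that, for a small fixed $t_0$,
\begin{equation}\label{defect}
\nu(B_t)\leq C\eps^st^m\quad\text{for }\eps\leq t\leq t_0 .
\end{equation}
Let $\kappa=c\eps^st^{2-m}$, with $c$ chosen so that $P\geq4\kappa$ on $B_{2t}$. On $E=B_{2t}\cap\{\Sigma\leq3\kappa\}$ we have $w\geq\kappa$. Hence $u\geq c\eps t^{-2}$ and $h\geq c\kappa\eps t^{-2}$ there, and \eqref{energy} gives
\begin{equation}\label{good}
\nu(E)+\kappa^{-1}\int_E|\nabla\Sigma|^2\leq C\eps^st^m .
\end{equation}
If $t_0$ is small, \eqref{mean} shows that $\min\{(\Sigma-\kappa)_+,\kappa\}$ vanishes on at least half of $B_{2t}$. Poincar\'e's inequality and \eqref{good} then give
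\begin{equation}\label{bad}
\kappa t^{-2}\,|B_{2t}\cap\{\Sigma\geq2\kappa\}|\leq C\eps^st^m .
\end{equation}
Let $F$ be $0$ below $2\kappa$, $1$ above $3\kappa$, and linear in between. Let $\tilde F$ be its primitive vanishing at $0$, and let $\phi_t$ be a standard cut-off between $B_t$ and $B_{2t}$. Testing $L\Sigma=\nu$ with $\phi_tF(\Sigma)$, we get
\[
\int\phi_tF(\Sigma)\,d\nu\leq\kappa^{-1}\int_E|\nabla\Sigma|^2+\int\tilde F(\Sigma)|\Delta\phi_t|+C\int_{B_{2t}}|\Sigma| .
\]
On the support of $\Delta\phi_t$ we have $\Sigma\leq P\leq C\kappa$. So the three terms are $O(\eps^st^m)$, by \eqref{good}, \eqref{bad} and \eqref{mean} respectively. Together with \eqref{good}, this proves \eqref{defect}.

\medskip
\emph{Step 4: $z$ vanishes at the origin.} On $B_{t_0}$, write $\Sigma$ as the Green potential of $\nu$ plus an $L$-harmonic function. The latter has $L^1$-norm $O(\eps^s)$. From \eqref{defect} we obtain, for $\eps\leq t\leq t_0/2$,
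\[
\fint_{B_t}|\nabla\Sigma|\leq C\int_{B_{t_0}}(t+|y'|)^{1-m}d\nu(y')+C\eps^s\leq C\eps^s .
\]
Let $\Sigma_0$ be the mean of $\Sigma$ on $B_\eps$. Poincar\'e's inequality on dyadic balls gives $\fint_{B_t}|\Sigma-\Sigma_0|\leq C\eps^st$ in the same range. We sum over dyadic annuli, and use \eqref{energy} and \eqref{mean} outside $B_{t_0/2}$, to find
\[
\int\phi\rho\,\big(|y||\nabla\Sigma|+|\Sigma-\Sigma_0|\big)\leq C\eps^{2s+1}.
\]
Inserting this in \eqref{poho2} gives $\Sigma_0=o(\eps^s)$. In the limit, $\fint_{B_t}|z|\leq Ct$ for small $t$.

Since $z$ is subharmonic, $z\leq Ct$ on $B_t$. We apply the weak Harnack inequality to $Ct-z$, with the exponent $\frac74<\frac m{m-2}$. This yields
\begin{equation}\label{z}
\fint_{B_t}|z|^{7/4}\leq Ct^{7/4}\quad\text{for small }t .
\end{equation}

\medskip
\emph{Step 5: $z\equiv0$.} Fix a small $\delta>0$ and take $\eta=(1-|y|^m/\delta^m)_+$. Apply \eqref{tail} on $E=B_R\setminus B_\delta$. There $\xi=0$, and we may take $\Lambda=o(1)$ by Step 1. Using \eqref{cost2}, and letting first $n$ and then $R$ tend to infinity, we obtain
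\begin{equation}\label{sharp}
\int_{|y|>\delta}v\,|\nabla w_0|^2\leq\int_{|y|<\delta}v^{m-1}|\nabla\eta|^2 .
\end{equation}
Write $v=v_0(1+\omega)^{1/s}$ with $\omega=z/w_0$. Since $|\nabla w_0|^2=m^m|y|^{2-2m}$, inequality \eqref{sharp} reads
\[
\int_{|y|>\delta}(1+\omega)^{\frac1s}|y|^{-2m}\,dy\leq\delta^{-2m}\int_{|y|<\delta}(1+\omega)^{\frac{m-1}s}\,dy .
\]
For $\omega=0$ the two sides are equal. On the left we use $(1+\omega)^{1/s}\geq1+\omega/s$, which holds because $s\leq1$. On the right $\omega$ is bounded, and we expand to first order. By \eqref{z}, the remainder contributes at most
\[
C\delta^{-2m}\int_{B_\delta}|\omega|^{7/4}\leq C\delta^{\frac{3m-7}4}.
\]
Let $\bar z(t)$ be the mean of $z$ on $\pa B_t$. It is non-decreasing, so
\begin{align*}
\int_\delta^\infty\bar z(t)\,t^{-3}dt&\leq(m-1)\delta^{-2m}\int_0^\delta\bar z(t)\,t^{2m-3}dt+C\delta^{\frac{3m-7}4}\\
&\leq\frac{\bar z(\delta)}{2\delta^2}+C\delta^{\frac{3m-7}4}.
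\end{align*}
Thus $\int_\delta^\infty(\bar z(t)-\bar z(\delta))t^{-3}dt\to0$ as $\delta\to0$. The integrand is non-negative and increases as $\delta$ decreases. Hence $\bar z$ is constant, and $z$ is harmonic. It is bounded below because $z\geq-w_0$, so it is constant. By \eqref{z}, $z\equiv0$.
\end{proof}

For an isolated blow-up, we now put $t_n=c_0\min(d_n,\lm_n^{1/m})$, with $c_0$ so small that $2t_n\leq r_n$. Let $\eta_n$ be a standard cut-off between $B_{t_n/2}$ and $B_{t_n}$. Let $\chi_n$ and $\zeta_n$ be the spinors associated with $\tau=\eta_n\ga$, and put $\mu_n=\int V_n\eta_nh_n$. This number is comparable to $\lm_n^s$. Lemma \ref{cost} gives
\begin{equation}\label{cost3}
b(\zeta_n)\leq C(\lm_n^{m-1}t_n^{-m}+\lm_n^{m-2})\leq C\mu_n^2\,(1+\lm_nd_n^{-m}).
\end{equation}
Since $\lm_n=o(t_n)$, we also have
\begin{equation}\label{far}
K\chi_n=\mu_n\big(G(\cdot,x_n)\ga+o(1)\,d(\cdot,x_n)^{1-m}\big)\quad\text{uniformly outside }B_{t_n}(x_n).
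\end{equation}
In particular $|K\chi_n|\geq c\mu_n|x|^{1-m}$ for $t_n\leq|x|\leq d_0$.

\subsection{Proof of Theorem \ref{main3}}

\begin{Prop}\label{structure}
Every sequence in $\ca$ has a subsequence with the following property. There are $d_*>0$ and $k\geq0$ isolated blow-ups $(x_{i,n},\lm_{i,n},d_*)$ whose centers converge to distinct points $p_1,\dots,p_k$. The functions $V_n$ are locally uniformly bounded away from these points, and around each center
\begin{equation}\label{weighted}
\int_{t_{i,n}\leq|x|\leq d_*}V_n\,|x|^{2-2m}\leq C .
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: selection of points.} Put $\Lambda=m+1$, and let $u\in\ca$, $u\not\equiv0$. Let $z_1$ be a maximum point of $V$. Given $z_1,\dots,z_j$, let $z_{j+1}$ maximize $V$ on the compact set where $V\dist(\cdot,\{z_1,\dots,z_j\})\geq\Lambda$. The process stops when this set is empty, which happens because $V$ is bounded. The values $V(z_j)$ are non-increasing. So the resulting finite set $\cs$ satisfies
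\begin{equation}\label{select}
V\dist(\cdot,\cs)\leq\Lambda,\qquad d(z,z')V(z)\geq\Lambda\quad\text{for }z\neq z'\text{ in }\cs .
\end{equation}
A point within distance $\Lambda/(2V(z_j))$ of $z_j$ is at least that far from $z_1,\dots,z_{j-1}$. By the choice of $z_j$, we have $V\leq2V(z_j)$ at such a point. Together with \eqref{select}, this shows that $V\leq2V(z)$ at every point to which $z$ is a nearest point of $\cs$.

Consider now a sequence $u_n$, with sets $\cs_n$. Let $d_n$ be the minimum of $d_0$ and the mutual distances in $\cs_n$. Suppose that $z_n\in\cs_n$ and $d_nV_n(z_n)\to\infty$. Rescale at $z_n$ by the factor $1/V_n(z_n)$. The limit is bounded by $2$, and it is non-zero by \eqref{hartogs}. By Proposition \ref{liouville} it is a translate of some $U_\lm$. Hence there is an isolated blow-up $(x_n,\lm_n,d_n/4)$ with $d(x_n,z_n)=O(\lm_n)$.

\emph{Step 2: $d_n$ is bounded below.} Suppose that $d_n\to0$. Rescale by $d_n$ at a point of a closest pair. The sets $\cs_n$ converge locally to a $1$-separated set $\cs_\infty\subset\R^m$, which contains two points at distance $1$. We may assume that $d_nV_n(z_n)$ has a limit in $[0,\infty]$ for each sequence $z_n\in\cs_n$ that converges to a point of $\cs_\infty$.

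Assume first that all these limits are finite. Then the rescaled functions are locally bounded. Their limit is at most $\Lambda/\dist(\cdot,\cs_\infty)$, so it satisfies \eqref{locmorrey}. By \eqref{hartogs}, \eqref{select} and Proposition \ref{liouville}, it is a translate of some $U_\lm$ that is at least $m+1$ at two points at distance $1$. This is impossible, because $|x-y|^2U_\lm(x)U_\lm(y)\leq m^2$.

So some point $z_n$ produces an isolated blow-up. By \eqref{cost3},
\begin{equation}\label{small}
b(\zeta_n)=o(\mu_n^2d_n^{1-m}).
\end{equation}
Let $z_n'\in\cs_n$ converge to another point of $\cs_\infty$, and let $E=B_{d_n/4}(z_n')$. By \eqref{tail}, \eqref{far} and \eqref{small}, $\int_EV_n=o(d_n^{m-1})$. If $d_nV_n(z_n')$ were bounded, it would tend to $0$ by \eqref{hartogs}, contrary to \eqref{select}. Hence $z_n'$ produces a second isolated blow-up, with centers $x_n'$, and this one also satisfies \eqref{small}. Choose its spinor $\ga'$ in the direction of $G(x_n',x_n)\ga$, which is a half-spinor if $m=4$. Then \eqref{far} and \eqref{two} give
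\[
c\mu_n\mu_n'd_n^{1-m}\leq\inp{K\chi_n}{\chi_n'}=o(\mu_n\mu_n'd_n^{1-m}),
\]
a contradiction.

\emph{Step 3.} By Step 2, the cardinality of $\cs_n$ is bounded. The points at which $V_n\to\infty$ give the isolated blow-ups, and Step 1 gives the local bounds elsewhere. Finally, \eqref{weighted} follows from \eqref{tail}, \eqref{cost3} and \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
It suffices to bound $\int V_n^m$ along a sequence as in Proposition \ref{structure}. Around each center we have $V_n\leq2U_{\lm_{i,n}}$ for $|x|\leq t_{i,n}$. For $t_{i,n}\leq|x|\leq d_*$ we have $V_n^m\leq CV_n|x|^{1-m}$, and \eqref{weighted} applies. Elsewhere $V_n$ is bounded.
\end{proof}

\section{The compactness for generic background metrics}\label{sec:compact}

In this section $m=3$ and $f\equiv1$, so that $V=u=|\psi|$. Solutions of \eqref{SY} are of class $C^{2,\alpha}$. For distinct points $p_1,\dots,p_k$ and non-zero spinors $a_i$ at $p_i$, put
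\[
Q_k(p,a)=\sum_i\real(\ch(p_i,p_i)a_i,a_i)+\sum_{i\neq j}\real(G(p_i,p_j)a_j,a_i).
\]
This is a spinorial version of the interaction matrix of Bahri, Li and Rey \cite{BLR}. We consider two conditions on a metric with invertible Dirac operator:
\begin{itemize}
\item[(H-1)] no nontrivial solution of \eqref{SY} vanishes at a point together with its covariant derivative;
\item[(H-2)] $0$ is a regular value of $Q_k$ for every $k\geq1$.
\end{itemize}

For a spinor $\psi$, define the trace-free tensor
\[
T_\psi(X,Y)=\frac12\real(X\cdot\nabla_Y\psi+Y\cdot\nabla_X\psi,\psi)-\frac13\real(D\psi,\psi)\,g(X,Y).
\]
It is conformally covariant, and it vanishes for twistor spinors. By Bourguignon and Gauduchon \cite{BG}, the derivative of $D$ in the direction of a symmetric tensor $\dot g$ is
\begin{equation}\label{BG}
\dot D\psi=-\frac12\sum_{i,j}\dot g_{ij}\,e_i\cdot\nabla_{e_j}\psi+\frac14(d\tr\dot g-\dv\dot g)\cdot\psi .
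\end{equation}
At a solution, the derivative of the action $\int\frac12(D\psi,\psi)-\frac13|\psi|^3$ with respect to the metric is therefore $-\frac14\int(\dot g,T_\psi)$. Diffeomorphism invariance gives $\dv T_\psi=0$.

\subsection{The balancing conditions}

\begin{Thm}\label{criterion}
Under {\rm(H-1)} and {\rm(H-2)}, the set of principal solutions is compact in $C^2$.
\end{Thm}

\begin{proof}
The set is closed, since $(A2)$ is a closed condition and the invertibility of $D$ gives $\max|\psi|\geq c$. By elliptic regularity, it remains to exclude a sequence with $\max|\psi_n|\to\infty$. Apply Proposition \ref{structure} to such a sequence. Then $k\geq1$.

\emph{Step 1: the weak limit is zero.} By \eqref{weighted} and the local maximum principle on annuli,
\begin{equation}\label{linear}
|\psi_n|\leq C|x|\quad\text{for }2t_{i,n}\leq|x|\leq d_*/2 .
\end{equation}
Away from the $p_i$, the $\psi_n$ converge to a bounded solution $\psi_\infty$, which extends to a solution on $M$. By \eqref{weighted}, $\int|\psi_\infty|\,d(\cdot,p_1)^{-4}<\infty$. So $\psi_\infty$ and $\nabla\psi_\infty$ vanish at $p_1$, and (H-1) gives $\psi_\infty=0$. By \eqref{linear}, $\psi_n\to0$ uniformly outside the balls $B_{2t_{i,n}}(x_{i,n})$.

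\emph{Step 2: the singular limit.} Let $\lm=\max_i\lm_{i,n}$, $\sigma=\min_id(\cdot,x_{i,n})$ and $J_n=\max\sigma^2|\psi_n|$. We use the representation $\psi_n=\int G(\cdot,y)|\psi_n|\psi_n$. The balls $B_{2t_{i,n}}$ contribute at most $C\lm\sigma^{-2}$. Their complement contributes at most $o(1)J_n\sigma^{-1}$. Hence $J_n\leq C\lm$, and the integral of $|\psi_n|^2$ over the complement is $o(\lm)$.

The spinors $\lm_{i,n}\psi_n(\lm_{i,n}\cdot)$ converge in $C^1_{loc}(\R^3)$ to a solution $\varphi_i$ with $|\varphi_i|=U$. By \eqref{scal}, $T_{\varphi_i}=0$. Since $\varphi_i=G_0*(|\varphi_i|\varphi_i)$ and $|y|^2U\to3$ at infinity, we have $\int|\varphi_i|\varphi_i\neq0$. It follows that
\[
\lm^{-1}\psi_n\to\Psi=\sum_iG(\cdot,p_i)a_i\quad\text{in $C^1_{loc}$ away from the }p_i ,
\]
where $a_i=\lim(\lm_{i,n}/\lm)\int|\varphi_i|\varphi_i$. We discard the indices with $a_i=0$. At least one index remains. Fix such an index and omit it from the notation.

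\emph{Step 3: conservation laws.} In coordinates at $x_n$ we have $|\psi_n|\leq C\lm(\lm+|x|)^{-2}$. Let $\lm a_n$ be the integral of $|\psi_n|\psi_n$ over $B_{d_*/2}$. The representation formula and \eqref{G1} give
\[
|\psi_n-\lm G_0a_n|\leq C\lm|x|^{-2}\big((\lm/|x|)^{\frac12}+|x|^2\big)\quad\text{for }\lm\leq|x|\leq d_*/4 .
\]
By Schauder estimates on annuli, the same bound holds for $|x|$ times the gradient when $2\lm\leq|x|\leq d_*/8$. The spinor $G_0a_n$ is the image of a parallel spinor under inversion, so its Euclidean tensor $T$ vanishes. Thus
\[
|T_{\psi_n}|\leq C\lm^2|x|^{-5}\big((\lm/|x|)^{\frac12}+|x|^2\big)
\]
in this range. On $B_{R\lm}$, with $R$ fixed, we use $T_\varphi=0$. Letting $R\to\infty$, we get
\begin{equation}\label{stress}
\limsup_{n\to\infty}\lm^{-2}\int_{B_\delta}|x|^2|T_{\psi_n}|\leq C\delta^2 .
\end{equation}

We use vector fields $X$ for which the trace-free part of $\mathcal L_Xg$ is $O(|x|^2)$. One such field is $X=\sum x^j\pa_j$. There is also one with prescribed $X(0)$ and with $\nabla X(0)=0$, because the second derivatives of $X$ at $0$ can be chosen to cancel the first derivatives of $\mathcal L_Xg$. These fields can be taken to depend smoothly on the center. From $\dv T_{\psi_n}=0$ and \eqref{stress} we obtain
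\begin{equation}\label{flux1}
\int_{\pa B_\delta(p)}T_\Psi(X,\pa_r)=O(\delta^2).
\end{equation}
In dimension $3$ the spinor bundle has real rank $4$, and it carries a parallel quaternionic structure $I_1,I_2,I_3$ commuting with Clifford multiplication. The $1$-forms $Y\mapsto\real(Y\cdot\psi_n,I_j\psi_n)$ are divergence free. Hence
\begin{equation}\label{flux2}
\int_{\pa B_\delta(p)}\real(\pa_r\cdot\Psi,I_j\Psi)=0 .
\end{equation}

\emph{Step 4: evaluation of the fluxes.} By \eqref{G3}, near $p$ we have $\Psi=\Psi'+A$. Here $A$ is smooth, and $\Psi'=|x|^{-3}\mathcal U(x,p)a=G_0a+O(1)$. Since $DA=-D\Psi'$ is $|x|^{-5}$ times a smooth spinor, $DA(p)=0$.

In \eqref{flux1} and \eqref{flux2}, the terms quadratic in $A$ tend to zero with $\delta$. The terms quadratic in $\Psi'$ are integrals over $\pa B_\delta$ of a smooth function times an odd power of $|x|$. Their asymptotic expansions contain only odd powers of $\delta$, so they cannot have a finite non-zero limit. Consequently, whenever the mixed terms converge, their limit is zero. Up to $O(\delta)$, the mixed terms can be computed in the flat metric, with $\Psi'$ replaced by $G_0a=-\frac{x\cdot a}{4\pi|x|^3}$.

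We have $\pa_r\cdot G_0a=a/(4\pi|x|^2)$. So the mixed terms tend to $-2\real(a,A(p))$ for $X=\sum x^j\pa_j$, and to $2\real(a,I_jA(p))$ in \eqref{flux2}. Hence $A(p)=0$.

Now $A=\sum x^jA_j+O(|x|^2)$ with $\sum e_j\cdot A_j=0$. For the second kind of field, the mixed terms are one half of the integrals of the real parts of
\[
(X\cdot\nabla_{\pa_r}G_0a,A),\quad(\pa_r\cdot\nabla_XG_0a,A),\quad(X\cdot\nabla_{\pa_r}A,G_0a),\quad(\pa_r\cdot\nabla_XA,G_0a).
\]
These integrals tend to $-\frac43$, $-1$, $-\frac23$ and $-1$ times $\real(a,\nabla_XA(p))$ respectively. Hence $\real(a,\nabla A(p))=0$.

Restore the index, and write $A^{(i)}=\ch(\cdot,p_i)a_i+\sum_{j\neq i}G(\cdot,p_j)a_j$ for the smooth part of $\Psi$ at $p_i$. Let $Q$ be the function $Q_k$ for the remaining points. Then $Q(p,a)=\sum_i\real(A^{(i)}(p_i),a_i)$. By the symmetry of $G$ and $\ch$, its derivative in $a_i$ is $2A^{(i)}(p_i)$, and its derivative in $p_i$ is $2\real(\nabla A^{(i)}(p_i),a_i)$. All of these vanish, which contradicts (H-2).
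\end{proof}

\subsection{Proof of Theorem \ref{main2}}

By Maier \cite{Maier}, the metrics with invertible Dirac operator on a closed spin three-manifold form an open dense set. The same is true of the metrics that are not locally conformally flat. Let $\mathcal M$ be the intersection of these two sets. In view of Theorem \ref{criterion}, Theorem \ref{main2} follows from the next two lemmas. The first is proved in Appendix \ref{app2}.

\begin{Lem}\label{gen1}
The metrics violating {\rm(H-1)} form a meager set.
\end{Lem}

\begin{Lem}
The metrics in $\mathcal M$ violating {\rm(H-2)} form a meager set.
\end{Lem}

\begin{proof}
Fix $g\in\mathcal M$, $k$ and $(p,a)$, and let $\Psi=\sum G(\cdot,p_i)a_i$. We first show that $T_\Psi\not\equiv0$. By unique continuation, $\Psi\neq0$ on a dense open set. There it corresponds to a harmonic unit spinor $\varphi$ for the metric $|\Psi|^2g$. Since the real rank is $4$, we can write $\nabla_X\varphi=W(X)\cdot\varphi$ with an endomorphism $W$. The equation $D\varphi=0$ says that $W$ is symmetric and trace-free, and then $T_\varphi=-W$. If $T_\Psi\equiv0$, then $\varphi$ is parallel and $|\Psi|^2g$ is flat. The Cotton tensor of $g$ would then vanish, contrary to $g\in\mathcal M$.

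Let $\dot g$ be supported away from the $p_i$. The corresponding variation $\dot\Psi$ is smooth, and $D\dot\Psi=-\dot D\Psi$. By \eqref{BG},
\[
\dot Q_k=\sum_i\real(\dot\Psi(p_i),a_i)=-\int\real(\dot D\Psi,\Psi)=\frac12\int(\dot g,T_\Psi).
\]
Choose $\dot g$ so that this is non-zero. It stays non-zero for all metrics in a neighborhood $\mathcal O$ of $g$ and all configurations in a compact neighborhood $Z$ of $(p,a)$. The metrics in $\mathcal O$ for which $Q_k$ and its differential have a common zero in $Z$ form a relatively closed set. By the parametric form of Sard's theorem, this set meets each line of direction $\dot g$ in a null set. So it is nowhere dense. Countably many sets $\mathcal O\times Z$ cover all metrics in $\mathcal M$ and all configurations.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{twistor}}\label{app1}

By approximation we may assume that $\tau$ is smooth. Put $\beta(X)=\real(X\cdot\tau,D\tau)$, so that $\dv\beta=|D\tau|^2-\real(\tau,D^2\tau)$. We have
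\[
\|\xi\|^2=\int f^{-1}\big(u|\nabla w|^2|\tau|^2+2h\,\beta(\nabla w)+u^{m-1}|D\tau|^2\big).
\]
Test the equation $Lw=f^2\rho-\nu$ with $f^{-1}h|\tau|^2$ and use \eqref{rel}. This gives
\begin{align*}
\int f^{-1}u|\nabla w|^2|\tau|^2&=\|\chi\|^2-\int f^{-1}|\tau|^2h\,d\nu\\
&\quad+\frac m{m-1}\int u^{m-1}\Big(\frac12\Delta(f^{-1}|\tau|^2)-\frac{R_g}{4f}|\tau|^2\Big).
\end{align*}
Also, by \eqref{rel},
\[
2\int f^{-1}h\,\beta(\nabla w)=-\frac m{m-1}\int u^{m-1}\dv(f^{-1}\beta).
\]
The terms in which a derivative falls on $f$ make up $\mathcal R$. For the remaining terms, the Lichnerowicz formula gives
\[
\frac12\Delta|\tau|^2-\frac{R_g}4|\tau|^2-\dv\beta=|\nabla\tau|^2-|D\tau|^2 .
\]
Finally, $\frac m{m-1}(|\nabla\tau|^2-|D\tau|^2)+|D\tau|^2=\frac m{m-1}|\cp\tau|^2$. \qed

\subsection{Proof of Lemma \ref{gen1}}\label{app2}

Let $\psi\not\equiv0$ be a solution for $g$ with $\psi(p)=0$ and $\nabla\psi(p)=0$. We identify the spinors of nearby metrics as in \cite{BG} and trivialize the bundles near $p$. For $\psi'\in W^{2,4}$ put
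\[
\Phi(g',\psi',p')=\big(D_{g'}\psi'-|\psi'|\psi',\ \psi'(p'),\ \cp_g\psi'(p')\big)\in W^{1,4}\times\R^4\times\R^8 .
\]
This map is differentiable in $(g',\psi')$, and its derivative is continuous in all three variables. For the nonlinear term this follows by dominated convergence, since the second derivative of $\psi\mapsto|\psi|\psi$ is bounded and $\nabla\psi'=0$ almost everywhere on $\{\psi'=0\}$. At $(g,\psi,p)$, the operator $\pa_\psi\Phi$ is Fredholm of index $-12$.

We claim that the range of $\pa_{(g,\psi)}\Phi$ has codimension at most $7$. An element of its annihilator consists of a distribution $\varphi\in W^{-1,4/3}$ and a covector on $\R^{12}$. Away from $p$, $\varphi$ solves the linearized equation, which is a Dirac equation with a Lipschitz potential. So $\varphi$ is $C^1$ there, and it is smooth where $\psi\neq0$. On a small ball where $\psi\neq0$, write $\varphi=\alpha\psi+Z\cdot\psi$, with a real function $\alpha$ and a vector field $Z$.

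The annihilator condition includes $\int\real(\dot D\psi,\varphi)=0$ for all $\dot g$ supported in this ball. By \eqref{BG}, this expresses $\frac12\mathcal L_Zg-(\dv Z)g$, and hence $\mathcal L_Zg$, linearly in terms of $(\alpha,Z)$. Two-forms act on spinors as vectors in dimension $3$. So the linearized equation expresses $d\alpha$ linearly in terms of $(\alpha,Z,dZ)$. Finally, as for Killing fields, $\nabla^2Z$ is a linear combination of $\nabla\mathcal L_Zg$ and $Z$. Thus $(\alpha,Z,dZ)$ satisfies a closed first order linear system. It is determined on the ball by its $7$ components at one point.

If these components vanish, then $\varphi=0$ on $M\setminus\{p\}$, by the weak unique continuation property of Dirac operators with bounded potentials \cite{BMW}. Then $\varphi$ is a multiple of $\delta_p$. The quantities $D\dot\psi(p)$, $\dot\psi(p)$ and $\cp\dot\psi(p)$ are independent, so the whole element of the annihilator is zero. This proves the claim.

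Let $j=\dim\ker\pa_\psi\Phi$, and let $\pi$ be a bounded projection onto this kernel. The cokernel of $\pa_\psi\Phi$ has dimension $j+12$. By the claim, there is a space $Y$ of smooth symmetric tensors, of dimension $j+5$, such that
\[
(\dot g,\dot\psi)\mapsto\big(\pa_{(g,\psi)}\Phi(\dot g,\dot\psi),\ \pi\dot\psi\big)
\]
is injective with closed range on $Y\times W^{2,4}$. Let $(g',\psi',p')$ and $(g'',\psi'',p'')$ be zeros of $\Phi$ in a small closed neighborhood of $(g,\psi,p)$, with $g'-g''\in Y$. Such solutions are bounded in $C^2$, so $|\Phi(g'',\psi'',p')|\leq Cd(p',p'')$. The mean value theorem now gives
\[
|g'-g''|\leq C\big(|\pi\psi'-\pi\psi''|+d(p',p'')\big).
\]
Consider the set of metrics that occur in such zeros. It meets each translate of $Y$ in a Lipschitz image of a subset of $\R^{j+3}$, so it has empty interior. It is closed, by elliptic regularity. Countably many such neighborhoods cover all triples $(g,\psi,p)$, and the lemma follows. \qed

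\begin{thebibliography}{99}

\bibitem{Ammann} B. Ammann, The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions, Comm. Anal. Geom. 17 (2009), 429--479.

\bibitem{AHM} B. Ammann, E. Humbert, B. Morel, Mass endomorphism and spinorial Yamabe type problems on conformally flat manifolds, Comm. Anal. Geom. 14 (2006), 163--182.

\bibitem{Anderson08} M. T. Anderson, On boundary value problems for Einstein metrics, Geom. Topol. 12 (2008), 2009--2045.

\bibitem{Anderson12} M. T. Anderson, Conformal immersions of prescribed mean curvature in $\R^3$, arXiv:1204.5225.

\bibitem{BLR} A. Bahri, Y. Y. Li, O. Rey, On a variational problem with lack of compactness: the topological effect of the critical points at infinity, Calc. Var. 3 (1995), 67--93.

\bibitem{BMW} B. Booss-Bavnbek, M. Marcolli, B.-L. Wang, Weak UCP and perturbed monopole equations, Internat. J. Math. 13 (2002), 987--1008.

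\bibitem{BG} J.-P. Bourguignon, P. Gauduchon, Spineurs, op\'erateurs de Dirac et variations de m\'etriques, Comm. Math. Phys. 144 (1992), 581--599.

\bibitem{Brendle} S. Brendle, Blow-up phenomena for the Yamabe equation, J. Amer. Math. Soc. 21 (2008), 951--979.

\bibitem{BM} S. Brendle, F. C. Marques, Blow-up phenomena for the Yamabe equation II, J. Differential Geom. 81 (2009), 225--250.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{Druet} O. Druet, Compactness for Yamabe metrics in low dimensions, Int. Math. Res. Not. (2004), 1143--1191.

\bibitem{Friedrich} T. Friedrich, Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung, Math. Nachr. 97 (1980), 117--146.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

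\bibitem{GL} L. Gong, Y. Y. Li, Conformal metrics of constant scalar curvature with unbounded volumes, arXiv:2406.06898.

\bibitem{HM} O. Hijazi, S. Montiel, A holographic principle for the existence of parallel spinor fields and an inequality of Shi-Tam type, Asian J. Math. 18 (2014), 489--506.

\bibitem{Hormander} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.

\bibitem{Isobe} T. Isobe, Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds, J. Funct. Anal. 260 (2011), 253--307.

\bibitem{ISX} T. Isobe, Y. Sire, T. Xu, Non-compactness results for the spinorial Yamabe-type problems with non-smooth geometric data, arXiv:2306.01559.

\bibitem{KMP} M. Karpukhin, A. M\'etras, I. Polterovich, Dirac eigenvalue optimisation and harmonic maps to complex projective spaces, arXiv:2308.07875.

\bibitem{KMS} M. Khuri, F. C. Marques, R. Schoen, A compactness theorem for the Yamabe problem, J. Differential Geom. 81 (2009), 143--196.

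\bibitem{Kobayashi} O. Kobayashi, Scalar curvature of a metric with unit volume, Math. Ann. 279 (1987), 253--265.

\bibitem{LT} T. Li, Z. Tang, Blow-up analysis and compactness for critical Dirac equations on $\mathbb S^n$, arXiv:2610.33507.

\bibitem{LiZhang} Y. Y. Li, L. Zhang, A Harnack type inequality for the Yamabe equation in low dimensions, Calc. Var. 20 (2004), 133--151.

\bibitem{LiZhu} Y. Y. Li, M. Zhu, Yamabe type equations on three dimensional Riemannian manifolds, Commun. Contemp. Math. 1 (1999), 1--50.

\bibitem{Maier} S. Maier, Generic metrics and connections on Spin- and Spin$^c$-manifolds, Comm. Math. Phys. 188 (1997), 407--437.

\bibitem{QSW} Z. Qiu, P. Shi, R. Wu, Dirac eigenvalue comparison, arXiv:2611.15400.

\bibitem{Schoen} R. Schoen, On the number of constant scalar curvature metrics in a conformal class, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 311--320.

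\bibitem{WX} J. Wei, T. Xu, Noncompactness and a sharp dimension threshold for the spinorial Yamabe equation, arXiv:2611.38828.

\bibitem{Xu} T. Xu, Blow-up profile for spinorial Yamabe type equation on $S^m$, arXiv:2004.13581.

\end{thebibliography}
\end{document}
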